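\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Closed forms and K\"ahler metrics on almost abelian Lie algebras]{Closed forms and K\"ahler metrics \\ on almost abelian Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Fino and Paradiso: if a complex structure on an almost abelian Lie algebra, unimodular or not, is compatible with an SKT metric and with a balanced metric, then it is compatible with a K\"ahler metric. The argument evaluates one formula for the exterior differential on three forms and uses no classification of special metrics. It also yields the Fino--Vezzoni conjecture for compact almost abelian solvmanifolds with left-invariant complex structures, without constructing an invariant balanced metric.
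\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a Hermitian metric on a complex manifold $(M,J)$ of complex dimension $n\geq 2$, and set
\[
\omega=g(J\cdot,\cdot),\qquad T=d\omega(J\cdot,J\cdot,J\cdot).
\]
Two classical ways of weakening the K\"ahler condition $d\omega=0$ are to ask that $g$ be \emph{balanced} \cite{Mic}, meaning $d\omega^{n-1}=0$, or that it be \emph{SKT} (or \emph{pluriclosed}), meaning $\partial\overline\partial\omega=0$. Since $T=i(\partial-\overline\partial)\omega$, the latter amounts to $dT=0$. Only K\"ahler metrics satisfy both conditions \cite{AI}. Fino and Vezzoni \cite{FV} conjectured that, for compact $M$, a K\"ahler metric exists even when the two conditions are satisfied by different metrics.

A real Lie algebra $\fg$ is \emph{almost abelian} if some hyperplane $\fn\subset\fg$ is an abelian ideal. Fino and Paradiso proved the analogue of the conjecture for all such Lie algebras \cite[Theorem 3.6]{FP}. They deduced the conjecture for compact quotients of the corresponding simply connected groups by lattices, the complex structure being left-invariant \cite[Corollary 3.7]{FP}. These are the two statements we reprove.

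The original proof combines three characterizations in adapted unitary bases. That of balanced metrics comes from a computation of the Lee form, while those of K\"ahler and SKT metrics are quoted. The last one, due to Arroyo and Lafuente \cite{AL}, shows that a certain matrix is normal and determines the real parts of its eigenvalues. Guo and Zheng \cite{GZ} rederived the three characterizations in complex frames. Mainenti and Moroianu \cite{MM} turned them into existence criteria independent of the metric, and recovered the theorem by comparing these criteria.

Recently, Kwong \cite{Kwo} proved the conjecture for all compact quotients of Lie groups by lattices with left-invariant complex structures, by maximizing the volume among invariant metrics in an Aeppli class and applying \cite{AI} to the maximizer. That argument relies on unimodularity, so it does not give the whole of \cite[Theorem 3.6]{FP}. Indeed, the statement is false for general non-unimodular Lie algebras \cite{FS}.

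In this note we replace the balanced metric by an arbitrary closed $(2n-2)$-form which does not vanish on $\fn\cap J\fn$. The kernel of its restriction to $\fn$ determines a splitting of $\fg$. For this splitting, one trace of $dT$ is minus the squared norm of the only obstruction to building a K\"ahler metric. We therefore never solve the SKT equation: normality and eigenvalues play no role. Nor do we need the Lee form, or a comparison between the algebraic data of two metrics. In the compact case, the form is obtained by averaging and used as it is, which removes the usual appeal to Michelsohn's theorem on roots of positive $(n-1,n-1)$-forms \cite{Mic}.

The K\"ahler metric we arrive at is essentially the orthogonal sum constructed in \cite{FP}. The origin of the other ingredients is indicated where they occur, but no result from the references is used in the proofs.

Section \ref{sec:prelim} contains two elementary facts about almost abelian Lie algebras. In Section \ref{sec:main} we prove the theorem and pass to compact quotients.

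\section{Almost abelian Lie algebras with a complex structure}\label{sec:prelim}

Let $\fg$ be a Lie algebra of real dimension $2n$ with an abelian ideal $\fn$ of codimension one. We assume $n\geq2$, since for $n=1$ every Hermitian metric is K\"ahler. Let $J$ be a complex structure on $\fg$, so that $J^2=-\mathrm{Id}$ and
\begin{equation}\label{eq:int}
[JZ,JW]=[Z,W]+J[JZ,W]+J[Z,JW],\qquad Z,W\in\fg.
\end{equation}
The subspace $\fn_1=\fn\cap J\fn$ is $J$-invariant and has dimension $2n-2$. For any $Y\in\fn\setminus\fn_1$, the vector $X=JY$ lies outside $\fn$, and hence
\[
\fn=\R Y\oplus\fn_1,\qquad \fg=\R X\oplus\fn .
\]
The first part of the next lemma is due to Lauret and Rodr\'iguez Valencia \cite{LR}, and the second is standard.

\begin{lemma}\label{lem}
With the notation above, the following hold.
\begin{enumerate}
\item[(i)] The map $A=\ad_X|_{\fn_1}$ takes values in $\fn_1$ and commutes with $J$.
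\item[(ii)] For $\alpha\in\Lambda^k\fg^*$ and $Z_1,\dots,Z_k\in\fn$,
\begin{equation}\label{eq:d}
-d\alpha(X,Z_1,\dots,Z_k)=\sum_{j=1}^k\alpha(Z_1,\dots,[X,Z_j],\dots,Z_k),
\end{equation}
and $\alpha$ is closed if and only if all these sums vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u\in\fn_1$, then $Y$ commutes with $u$ and $Ju$, so \eqref{eq:int} gives $[X,Ju]=J[X,u]$. Both $[X,u]$ and $J[X,u]$ thus lie in $\fn$, which proves (i).

As $\fn$ is abelian, only the brackets involving $X$ survive in the Chevalley--Eilenberg formula for $d\alpha$. This gives \eqref{eq:d} and $(d\alpha)|_{\fn}=0$, which proves (ii).
\end{proof}

\section{Balanced and SKT metrics}\label{sec:main}

If $\omega'$ is the fundamental form of a balanced metric on $(\fg,J)$, then $\Omega=(\omega')^{n-1}$ is closed and restricts to a volume form on the complex hyperplane $\fn_1$. We shall use nothing else about it.

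\begin{theorem}\label{thm}
Let $J$ be a complex structure on a $2n$-dimensional almost abelian Lie algebra $\fg$, and let $g$ be an SKT metric on $(\fg,J)$. Suppose that $(\fg,J)$ has a balanced metric, or just that there is a closed form $\Omega\in\Lambda^{2n-2}\fg^*$ with $\Omega|_{\fn_1}\neq0$. Then $(\fg,J)$ has a K\"ahler metric.
\end{theorem}

\begin{proof}
We apply \eqref{eq:d} to three forms in turn.

\smallskip
\emph{The form $\Omega$.} The restriction $\Omega|_{\fn}$ is a non-zero form of degree $\dim\fn-1$, so its kernel $\{Z\in\fn:\iota_Z(\Omega|_{\fn})=0\}$ is a line $\R Y$. Since $\Omega|_{\fn_1}$ is a volume form, $Y\notin\fn_1$. Put $X=JY$ and $A=\ad_X|_{\fn_1}$, as in Lemma \ref{lem}.

Take $\alpha=\Omega$ in \eqref{eq:d}. For $Z_1=Y$, all summands but the first vanish, so $[X,Y]$ also lies in the kernel. For a basis $Z_1,\dots,Z_{2n-2}$ of $\fn_1$, the sum is $(\tr A)\,\Omega(Z_1,\dots,Z_{2n-2})$. Therefore
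\begin{equation}\label{eq:bal}
[X,Y]=aY\ \text{ for some }a\in\R,\qquad \tr A=0 .
\end{equation}

\smallskip
\emph{The form $T$.} Let $\omega$ and $T$ be the forms associated with $g$, and let $S=A+A^t$, the transpose being taken with respect to $g|_{\fn_1}$. For $u,w\in\fn_1$, Lemma \ref{lem} gives
\[
T(Y,Ju,w)=-d\omega(X,u,Jw)=\omega(Au,Jw)+\omega(u,JAw)=g(Su,w).
\]
Since $dT=0$, formula \eqref{eq:d} for the vectors $Y,Ju,u$ now reads
\begin{equation}\label{eq:skt}
\begin{aligned}
0&=a\,T(Y,Ju,u)+T(Y,JAu,u)+T(Y,Ju,Au)\\
&=g\big((aS+SA+A^tS)u,u\big).
\end{aligned}
\end{equation}
Summing over an orthonormal basis of $\fn_1$, we obtain
\[
0=a\tr S+\tr S^2 .
\]
By \eqref{eq:bal}, $\tr S=2\tr A=0$. Thus $\tr S^2=0$ and, $S$ being symmetric, $S=0$.

\smallskip
\emph{The K\"ahler form.} Extend $g|_{\fn_1}$ to an inner product $g_0$ on $\fg$ by declaring $X,Y$ orthonormal and orthogonal to $\fn_1$. Then $g_0$ is Hermitian, and its fundamental form $\omega_0$ satisfies $\omega_0(Y,Z)=g_0(X,Z)=0$ for all $Z\in\fn$. Hence, for $u,w\in\fn_1$,
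\begin{align*}
-d\omega_0(X,Y,u)&=a\,\omega_0(Y,u)+\omega_0(Y,Au)=0,\\
-d\omega_0(X,u,Jw)&=\omega(Au,Jw)+\omega(u,JAw)=g(Su,w)=0 .
\end{align*}
By Lemma \ref{lem}(ii), $\omega_0$ is closed.
\end{proof}

\begin{remark}
For a balanced metric, \eqref{eq:bal} is the condition found in \cite[Theorem 3.1]{FP}; in \cite[Section 3.2]{MM} it is derived by differentiating the volume form of $\fn_1$ in an orthogonal splitting. Equation \eqref{eq:skt} is the SKT equation of \cite{AL}, written here in a splitting which need not be $g$-orthogonal. Taking its trace to produce a squared norm is analogous to the argument of \cite{AI} for a single metric. No condition on $a=\tr\ad_X$ was needed, so the non-unimodular case $a\neq0$ is included.
\end{remark}

To pass to compact quotients we use the averaging of forms from \cite{Bel,FG,Uga}, and we include the short verification that it applies.

\begin{corollary}
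Let $M=\Gamma\backslash G$ be the compact quotient of a simply connected almost abelian Lie group by a lattice, and let $J$ be induced by a left-invariant complex structure on $G$. If $(M,J)$ has an SKT metric and a balanced metric, not necessarily invariant, then it has an invariant K\"ahler metric.
\end{corollary}

\begin{proof}
Regard the elements of the Lie algebra $\fg$ of $G$ as vector fields on $M$, and orient $M$ by an invariant volume form $\nu$. For $Z\in\fg$, the Lie derivative $\mathcal L_Z\nu$ is an exact constant multiple of $\nu$, so it vanishes by Stokes' theorem. Consequently $\int_M Z(f)\,\nu=\int_M\mathcal L_Z(f\nu)=0$ for all $f\in C^\infty(M)$.

Given a $k$-form $\alpha$ on $M$, define $\widehat\alpha\in\Lambda^k\fg^*$ by
\[
\widehat\alpha(Z_1,\dots,Z_k)=\int_M\alpha(Z_1,\dots,Z_k)\,\nu,\qquad Z_1,\dots,Z_k\in\fg .
\]
In the usual formula for $d\alpha(Z_0,\dots,Z_k)$, the terms of the form $Z_j(f)$ integrate to zero and only the bracket terms remain. So averaging commutes with $d$. It also commutes with $\alpha\mapsto\alpha(J\cdot,\dots,J\cdot)$, because $J$ preserves $\fg$.

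It follows that the average of the fundamental form of the SKT metric, which is again positive, defines an SKT metric on $(\fg,J)$. If $\omega'$ is the fundamental form of the balanced metric, the average $\Omega$ of $(\omega')^{n-1}$ is closed. Moreover, for a complex basis $u_1,\dots,u_{n-1}$ of $\fn_1$,
\[
\Omega(u_1,Ju_1,\dots,u_{n-1},Ju_{n-1})>0,
\]
since the integrand is positive at every point. Theorem \ref{thm} provides a left-invariant K\"ahler metric on $(G,J)$, which descends to $M$.
\end{proof}

\end{document}
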